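\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\Rt}{\mathrm{t}}
\newcommand{\aform}{\langle\ ,\ \rangle}
\newcommand{\sform}{(\ ,\ )}
\newcommand{\Wedge}{\textstyle\bigwedge\nolimits}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A ramified unitary local model]{On a ramified unitary local model and the Veronese embedding}
\author{Claude}
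\date{Autonomous unpublished manuscript}

\begin{abstract}
Local models for ramified unitary groups are defined by flat closure, and to describe their points one has to add conditions to the moduli problem of Rapoport and Zink. Smithling proved that his strengthened spin condition accomplishes this for odd $n$, signature $(n-1,1)$, and almost $\pi$-modular level. We give a short, self-contained proof of his theorem. It shows that, over the ring of integers, the Pl\"ucker embedding identifies the moduli scheme with the quadratic Veronese image of $\PP^{n-1}$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The theory of local models turns questions about the singularities of integral models of Shimura varieties into questions of linear algebra. In the PEL case, Rapoport and Zink \cite{RZ} defined a candidate local model $M^\naive$ as a moduli space of chains of submodules. Pappas \cite{P} discovered that for ramified unitary groups this scheme need not be flat. One therefore works with the scheme-theoretic closure $M^\loc$ of its generic fiber, and asks for conditions that cut out $M^\loc$ in $M^\naive$.

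Three such conditions have been proposed in turn: the wedge condition of Pappas \cite{P}, the spin condition of Pappas and Rapoport \cite{PR}, and the strengthened spin condition of Smithling \cite{S15}. This paper concerns the case that gave rise to the third. Let $F/F_0$ be a ramified quadratic extension of discretely valued fields of residue characteristic not $2$, and let $n = 2m+1 \geq 3$. We take the signature to be $(n-1,1)$ and the level to be the special maximal parahoric one indexed by $I = \{m\}$, also called almost $\pi$-modular. Smithling showed that the first two conditions do not suffice here when $n \geq 5$, but that the closed subscheme $M = M_{\{m\}} \subset M^\naive$ defined by all three equals $M^\loc$ \cite[Th.~1.4]{S15}. We reprove this equality in the following more precise form.

\begin{thm}\label{st:main}
There is an isomorphism $M \cong \PP^{n-1}_{\OO_F}$. In particular $M$ is flat over $\Spec \OO_F$, and $M = M^\loc$.
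\end{thm}

The proof in \cite{S15} compares the special fibers of $M$ and $M^\loc$. It first reduces to a neighborhood of one point, using Schubert cells in an affine flag variety, topological flatness \cite{S11}, and a generic reducedness result of Arzdorf \cite{A}. On that neighborhood it combines Arzdorf's equations, Richarz's smoothness result for $M^\loc$ \cite[Prop.~4.16]{A}, and a basis of the lattice that defines the strengthened spin condition. The basis is found through a case-by-case analysis of ``worst terms.'' Luo \cite{L} has since extended the theorem to all parahoric levels in signature $(n-1,1)$. His argument, which he notes also applies to the present level, likewise goes through topological flatness, an affine chart, and worst terms.

Our proof uses none of these ingredients, and it treats the whole of $M$ at once, over $\OO_F$. We identify the lattice in the strengthened spin condition with the module of symmetric $n \times n$ matrices. The Pl\"ucker vector of a point of $M$ thereby becomes a symmetric matrix, and Cramer's rule and isotropy show that its $2 \times 2$ minors vanish. Hence $M$ is a closed subscheme of the Veronese image of $\PP^{n-1}_{\OO_F}$, and the dimension of the generic fiber forces equality. Beyond generalities on Grassmannians, the only input is the classical description of the two families of Lagrangian subspaces in a split quadratic space. Topological flatness and smoothness in this case are consequences of the proof.

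Several of our formulas have precedents on affine charts. The basis in \S\ref{ss:coords} lifts the one used by Arzdorf in the special fiber. That the strengthened spin condition imposes a symmetry and the vanishing of $2\times 2$ minors on Arzdorf's chart is due to Smithling \cite[\S4.6, \S5.2]{S15}, and Proposition \ref{st:lattice} is a closed form for the lattice computed in \cite[\S4.5]{S15}. Equations of symmetry, rank, and trace describe charts at other levels in \cite{P} and \cite{L}. For $n = 3$, the geometric special fiber of $M^\loc$ was identified with $\PP^2$ in \cite[\S6]{PR}. What we contribute is the short determination of the lattice and the global argument with Pl\"ucker coordinates.

We recall the definition of $M$ in \S\ref{s:moduli}. In \S\ref{s:reduction} we deduce Theorem \ref{st:main} from Proposition \ref{st:lattice}, and in \S\ref{s:proof} we prove that proposition. Two by-products are recorded in \S\ref{s:remarks}.

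\subsection*{Notation}
We write $\OO_F$ and $\OO_{F_0}$ for the rings of integers and $a \mapsto \bar a$ for the conjugation of $F/F_0$. We fix a uniformizer $\pi$ of $F$ with $\pi^2 \in F_0$, so that $\bar\pi = -\pi$. For a finite free $\OO_F$-module $N$, the scheme of rank one direct summands of $N$ is denoted $\PP(N)$. The module of symmetric $n\times n$ matrices over a ring $R$ is denoted $\Sym_n(R)$.

\section{The moduli problem}\label{s:moduli}

This section contains the definitions, taken from \cite{PR} and \cite[\S2]{S15} and specialized to our case, together with their standard first consequences.

\subsection{Forms and lattices}
Give $F^n$ the Hermitian form $\phi$ with $\phi(ae_i,be_j) = \bar a b\,\delta_{i,n+1-j}$ on the standard basis, and put
\[
   \langle x,x'\rangle := \tfrac12 \tr_{F/F_0}\bigl(\pi^{-1}\phi(x,x')\bigr),
   \qquad
   (x,x') := \tfrac12 \tr_{F/F_0}\phi(x,x') = \langle x,\pi x'\rangle .
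\]
The first form is alternating and the second is symmetric. Define $\OO_F$-lattices $\Lambda_i$ for $i \in \mathbb{Z}$ by
\[
   \Lambda_i := \sum_{j \leq i} \pi^{-1}\OO_F e_j + \sum_{j > i}\OO_F e_j \quad (0 \leq i < n),
   \qquad \Lambda_{i-n} = \pi\Lambda_i .
\]
Then $\aform$ puts $\Lambda_i$ and $\Lambda_{-i}$ in perfect duality over $\OO_{F_0}$. For an $\OO_F$-algebra $R$ we abbreviate $\Lambda_{i,R} := \Lambda_i \otimes_{\OO_{F_0}} R$. We write $t$ for the operator $\pi \otimes 1$, and simply $\pi$ for the scalar $1 \otimes \pi$.

Let $V := F^n \otimes_{F_0} F$, an $F$-vector space of dimension $2n$ through the second factor. By a \emph{Lagrangian} we mean an $n$-dimensional subspace of $V$ that is totally isotropic for $\sform$. Since $t$ is skew-adjoint for $\sform$, its eigenspaces $V_\pi$ and $V_{-\pi}$ are complementary Lagrangians. In particular $\sform$ pairs them perfectly.

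\subsection{The two families of Lagrangians}
The space $W := \Wedge^n_F V$ is the direct sum of two $SO(V)$-stable subspaces $W_1$ and $W_{-1}$, the eigenspaces of a Hodge star operator. We need only the following classical facts about them \cite[\S7.1]{PR}. For each Lagrangian $\F$, the line $\Wedge^n \F$ lies in one of the two summands. Two Lagrangians give the same summand if and only if their intersection has even codimension in each.

The summands are labeled in \cite[\S2.3]{S15} so that $W_1$ corresponds to the Lagrangian spanned by
\[
   e_i \otimes 1 \quad (i \neq m+1)
   \qquad\text{and}\qquad
   e_{m+1}\otimes 1 - \pi e_{m+1}\otimes \pi^{-1}.
\]
These vectors lie in distinct summands of the $t$-stable decomposition $V = \bigoplus_i Fe_i \otimes_{F_0} F$, and none of them is in $V_\pi$. So this Lagrangian meets $V_\pi$ trivially, and since $n$ is odd, $V_\pi$ corresponds to $W_{-1}$. Hence for every Lagrangian $\F$,
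\begin{equation}\label{parity}
   {\Wedge^n \F} \subset W_{(-1)^d}, \qquad d := \dim (\F \cap V_\pi).
\end{equation}

\subsection{The schemes $M^\naive$ and $M$}
The \emph{naive local model} $M^\naive$ is the projective $\OO_F$-scheme whose $R$-points are the families $(\F_i \subset \Lambda_{i,R})$, indexed by $i \equiv \pm m \bmod n$, with the following properties.
\begin{enumerate}
\item[(LM1)] Each $\F_i$ is a $t$-stable $R$-direct summand of rank $n$.
\item[(LM2)] The map $\Lambda_{i,R} \to \Lambda_{j,R}$ sends $\F_i$ into $\F_j$ whenever $i<j$.
\item[(LM3)] The isomorphism $t\colon \Lambda_{i,R} \to \Lambda_{i-n,R}$ sends $\F_i$ onto $\F_{i-n}$.
\item[(LM4)] $\F_{-i}$ is the annihilator of $\F_i$ under $\aform$.
\item[(LM5)] The characteristic polynomial of $t$ on $\F_i$ is $(T-\pi)(T+\pi)^{n-1}$.
\end{enumerate}
To state the remaining conditions, define inside $W$
\begin{gather*}
   W(\Lambda_i) := {\Wedge^n_{\OO_F} \Lambda_{i,\OO_F}},
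   \qquad
   W^{n-1,1} := \bigl({\Wedge^{n-1}_F V_{-\pi}}\bigr) \otimes_F V_\pi,\\
   L_i := W(\Lambda_i) \cap W^{n-1,1} \cap W_{-1}.
\end{gather*}
Then $M$ is the closed subscheme of $M^\naive$ on which the following hold for every $i$.
\begin{enumerate}
\item[(LM6)] (Wedge) $\Wedge^2 (t+\pi \mid \F_i) = 0$ and $\Wedge^n (t-\pi \mid \F_i) = 0$.
\item[(LM7)] (Spin) $\Wedge^n \F_i$ lies in the image of $(W(\Lambda_i) \cap W_{-1}) \otimes_{\OO_F} R$ in $W(\Lambda_i)\otimes_{\OO_F} R$.
\item[(LM8)] (Strengthened spin) $\Wedge^n \F_i$ lies in the image of $L_i \otimes_{\OO_F} R$ in $W(\Lambda_i)\otimes_{\OO_F} R$.
\end{enumerate}

By (LM3) and (LM4), a point of $M$ is determined by $\F_m$. Thus the map $M \to \Gr(n,\Lambda_{m,\OO_F})$ is a proper monomorphism, that is, a closed immersion. Composing with the Pl\"ucker embedding, we obtain a closed immersion
\begin{equation}\label{plucker}
   M \hookrightarrow \PP\bigl(W(\Lambda_m)\bigr), \qquad (\F_i)_i \mapsto {\Wedge^n \F_m}.
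\end{equation}
By (LM2) and (LM3), the map $\Lambda_m \xrightarrow{\pi} \Lambda_{-m-1} \subset \Lambda_{-m}$ sends $\F_m$ into $\F_{-m}$. So (LM4) gives
\begin{equation}\label{isotropy}
   (\F_m,\F_m) = 0.
\end{equation}

\subsection{The generic fiber}
Over an $F$-algebra $R$ all the $\F_i$ coincide. Conditions (LM1)--(LM5) then say that their common value is $\ell \oplus \ell'$, where $\ell$ is a rank one direct summand of $V_\pi \otimes_F R$ and $\ell'$ is its annihilator in $V_{-\pi}\otimes_F R$. Hence $M^\naive_F \cong \PP^{n-1}_F$. At an $F$-point, (LM6) is clear, and (LM7) and (LM8) follow from \eqref{parity}. These are closed conditions, and the $F$-points are dense in the reduced scheme $\PP^{n-1}_F$. Therefore
\begin{equation}\label{generic}
   M_F = M_F^\naive \cong \PP^{n-1}_F .
\end{equation}

\section{The Veronese description of $M$}\label{s:reduction}

In this section we state our description of $L_m$ and derive Theorem \ref{st:main} from it.

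\subsection{Coordinates}\label{ss:coords}
Let $b_1,\dotsc,b_n$ be the $\OO_F$-basis
\[
   e_{m+2},\dotsc,e_n,\ \pi^{-1}e_1,\dotsc,\pi^{-1}e_m,\ e_{m+1}
\]
of $\Lambda_m$. The Gram matrix of $\phi$ in this basis is $\pi^{-1}B$, where
\[
   B := \begin{pmatrix} J & 0\\ 0 & \pi\end{pmatrix},
   \qquad
   J := \begin{pmatrix} 0 & H\\ -H & 0\end{pmatrix},
\]
and $H$ is the antidiagonal unit matrix of size $m$. All that matters about $J$ is that it is skew-symmetric and invertible over $\OO_{F_0}$. The vectors
\[
   u_i := b_i \otimes 1, \qquad v_i := (t-\pi)u_i \qquad (1 \leq i \leq n)
\]
form an $\OO_F$-basis of $\Lambda_{m,\OO_F}$, and the $v_i$ form an $F$-basis of $V_{-\pi}$. From the Gram matrix we read off
\begin{equation}\label{gram}
   (v_i,v_j) = 0, \qquad (v_i,u_j) = -B_{ij}, \qquad (u_i,u_j) = \delta_{in}\delta_{jn}.
\end{equation}

Let $R$ be an $\OO_F$-algebra. For $c \in R$ and an $n \times n$ matrix $X = (x_{ij})$ over $R$, put $x_j := \sum_i x_{ij}u_i$ and
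\[
   [c,X] := c\, v_1 \wedge \dotsb \wedge v_n
      + \sum_{j=1}^n v_1 \wedge \dotsb \wedge v_{j-1} \wedge x_j \wedge v_{j+1} \wedge \dotsb \wedge v_n .
\]
This is an element of $W(\Lambda_m)\otimes_{\OO_F} R$. In the basis of wedge monomials in the $u_i$ and $v_i$, its coordinates are $c$, the $x_{ij}$ (up to sign), and zeros.

Finally, write a matrix $Q \in \Sym_n(R)$ in blocks of sizes $n-1$ and $1$, and define $X_Q$ and $\theta(Q)$ by
\begin{equation}\label{theta}
   Q = \begin{pmatrix} S & y\\ y^\Rt & c\end{pmatrix},
   \qquad
   X_Q := \begin{pmatrix} \frac12 J^{-1}S & \pi J^{-1}y\\ y^\Rt & 2\pi c\end{pmatrix},
   \qquad
   \theta(Q) := [c,X_Q].
\end{equation}
Note that
\begin{equation}\label{BX}
   BX_Q = \begin{pmatrix} \frac12 S & \pi y\\ \pi y^\Rt & 2\pi^2 c\end{pmatrix}.
\end{equation}
The linear map $\theta$ has a left inverse defined over $\OO_F$. Indeed, $c$ is a coordinate of $\theta(Q)$, and multiplying the first $n-1$ columns of $X_Q$ on the left by $\diag(2J,1)$ gives the first $n-1$ columns of $Q$.

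\begin{prop}\label{st:lattice}
$L_m = \theta\bigl(\Sym_n(\OO_F)\bigr)$.
\end{prop}

The proof is given in \S\ref{s:proof}.

\subsection{Decomposable vectors}
The next lemma does not require $c$ to be a unit. This is what allows us to dispense with affine charts.

\begin{lem}\label{st:cramer}
Let $\F \subset \Lambda_{m,R}$ be the span of $n$ vectors whose wedge product is $[c,X]$. Then
\begin{enumerate}
\item[(i)] $cv_j + x_j \in \F$ for all $j$; and
\item[(ii)] all $2\times 2$ minors of $X$ vanish.
\end{enumerate}
\end{lem}

\begin{proof}
Write the $n$ vectors as the columns of a matrix $\bigl(\begin{smallmatrix} A\\ D\end{smallmatrix}\bigr)$ in the basis $u_1,\dotsc,u_n,v_1,\dotsc,v_n$. Then $c = \det D$, and $x_{ij}$ is the determinant of $D$ with its $j$th row replaced by the $i$th row of $A$. Expanding along that row gives $X = AD^{\mathrm{adj}}$, where $D^{\mathrm{adj}}$ is the adjugate. Hence
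\[
   \begin{pmatrix} A\\ D\end{pmatrix} D^{\mathrm{adj}} = \begin{pmatrix} X\\ cI_n\end{pmatrix},
\]
which proves (i). It follows that $(cv_j + x_j)\wedge [c,X] = 0$. The part of this equation of degree two in the $u_i$ is
\[
   \sum_{l=1}^n (-1)^{l-1}\, x_j \wedge x_l \wedge v_1 \wedge \dotsb \wedge v_{l-1} \wedge v_{l+1} \wedge \dotsb \wedge v_n = 0 .
\]
The summands involve distinct monomials in the $v_i$. So $x_j \wedge x_l = 0$ for all $j$ and $l$, which is (ii).
\end{proof}

\subsection{Proof of Theorem \ref{st:main}}\label{ss:main}
Since $\theta$ has a left inverse, it identifies $\PP(\Sym_n(\OO_F))$ with a linear subspace of $\PP(W(\Lambda_m))$. By (LM8) and Proposition \ref{st:lattice}, the map \eqref{plucker} factors through this subspace. We obtain a closed immersion
\[
   M \hookrightarrow \PP\bigl(\Sym_n(\OO_F)\bigr).
\]
We claim that it factors through the closed subscheme $Z$ on which all $2\times 2$ minors vanish.

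The claim is local on $M$, so consider an $R$-point for which $\F_m$ is free. The wedge product of a basis of $\F_m$ is $\theta(Q)$ for some $Q \in \Sym_n(R)$. We write $Q$ as in \eqref{theta} and apply Lemma \ref{st:cramer} with $X = X_Q$. The first $n-1$ columns of $Q$ are those of $\diag(2J,1)X$. So by part (ii), the minors of $Q$ that avoid the last column vanish. By symmetry, so do those that avoid the last row. The remaining minors are $cS_{ij} - y_iy_j$ for $i,j<n$. For these, part (i) together with \eqref{isotropy}, \eqref{gram}, and \eqref{BX} gives
\[
   0 = (cv_i + x_i,\ cv_j + x_j) = -c(BX)_{ij} - c(BX)_{ji} + x_{ni}x_{nj} = -cS_{ij} + y_iy_j .
\]
This proves the claim.

The Veronese map $q \mapsto qq^\Rt$ is an isomorphism $\PP^{n-1}_{\OO_F} \to Z$. Indeed, the relations $Q_{ij}^2 = Q_{ii}Q_{jj}$ show that $Z$ is covered by the open sets on which some $Q_{ii}$ is invertible. On such a set $Q = Q_{ii}^{-1}qq^\Rt$, where $q$ is the $i$th column of $Q$, and $Q \mapsto q$ is the inverse map.

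Thus $M$ is a closed subscheme of the integral scheme $Z \cong \PP^{n-1}_{\OO_F}$. By \eqref{generic} its generic fiber has dimension $n-1$, so $M$ contains the generic point of $Z$. Hence $M = Z$. In particular $M$ is flat, and so it is the scheme-theoretic closure of $M_F = M_F^\naive$ in $M^\naive$. That is, $M = M^\loc$. \qed

\section{Proof of Proposition \ref{st:lattice}}\label{s:proof}

We first determine the vector space $W^{n-1,1}\cap W_{-1}$ by means of \eqref{parity}, and then intersect it with $W(\Lambda_m)$.

\subsection{The space $W^{n-1,1}\cap W_{-1}$}
For $Y \in \Hom_F(V_{-\pi},V_\pi)$, put
\[
   w(Y) := \sum_{j=1}^n v_1 \wedge \dotsb \wedge v_{j-1} \wedge Yv_j \wedge v_{j+1} \wedge \dotsb \wedge v_n .
\]
Then $w$ is an isomorphism $\Hom_F(V_{-\pi},V_\pi) \to W^{n-1,1}$. The vector $w(Y)$ is the coefficient of $a$ in the polynomial
\begin{equation}\label{graph}
   (v_1 + aYv_1) \wedge \dotsb \wedge (v_n + aYv_n),
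\end{equation}
so using another basis of $V_{-\pi}$ only multiplies it by a nonzero scalar. We identify $\Hom_F(V_{-\pi},V_\pi)$ with the space of bilinear forms on $V_{-\pi}$ by attaching to $Y$ the form $(v,Yv')$, and we call $Y$ \emph{symmetric} or \emph{skew} if this form is.

\begin{lem}\label{st:symmetric}
$w(Y) \in W_{-1}$ if and only if $Y$ is symmetric.
\end{lem}

\begin{proof}
Every $Y$ is the sum of a symmetric map and a skew map, and $w$ is injective. So it suffices to show that $w$ sends skew maps into $W_1$ and symmetric maps into $W_{-1}$.

Let $Y$ be skew. For each $a \in F$, the graph of $aY$ is a Lagrangian meeting $V_\pi$ trivially. By \eqref{parity}, the vector \eqref{graph} lies in $W_1$ for all $a$. Since $F$ is infinite, its coefficient $w(Y)$ lies in $W_1$ too.

The symmetric maps are spanned by those of the form $Yv = (v,z)z$ with $0 \neq z \in V_\pi$. For such a $Y$, compute $w(Y)$ in a basis of $V_{-\pi}$ whose first $n-1$ members span $\ker Y$. Only the last summand survives, so $w(Y) \in \Wedge^n(\ker Y \oplus Fz)$. The subspace $\ker Y \oplus Fz$ is a Lagrangian meeting $V_\pi$ in a line. Hence $w(Y) \in W_{-1}$ by \eqref{parity}.
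\end{proof}

\subsection{The lattice $L_m$}
The vectors $u_i + v_i/(2\pi) = (t+\pi)u_i/(2\pi)$ form a basis of $V_\pi$. Let $X = (x_{ij})$ be the matrix of $Y$ with respect to the $v_j$ and this basis, so that
\[
   Yv_j = \sum_i x_{ij}\Bigl(u_i + \frac{v_i}{2\pi}\Bigr).
\]
Substituting into the definition of $w$, and using \eqref{gram}, we find
\[
   w(Y) = \Bigl[\frac{\tr X}{2\pi},\,X\Bigr]
   \qquad\text{and}\qquad
   (v_i,Yv_j) = -(BX)_{ij}.
\]
By Lemma \ref{st:symmetric}, $w(Y)$ lies in $W_{-1}$ exactly when $BX$ is symmetric. By \eqref{BX}, this means that $X = X_Q$ for some $Q \in \Sym_n(F)$. The product of the skew-symmetric matrix $J^{-1}$ and the symmetric matrix $S$ has trace zero. Hence $\tr X_Q = 2\pi c$, and $w(Y) = [c,X_Q] = \theta(Q)$. We have shown that
\[
   W^{n-1,1}\cap W_{-1} = \theta\bigl(\Sym_n(F)\bigr).
\]
Both $\theta$ and its left inverse are defined over $\OO_F$. Therefore $\theta(Q)$ lies in $W(\Lambda_m)$ if and only if $Q$ has entries in $\OO_F$. This proves Proposition \ref{st:lattice}, and with it Theorem \ref{st:main}. \qed

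\section{Further remarks}\label{s:remarks}

\subsection{Redundant conditions}
Smithling observed that (LM5) and (LM6) can be omitted from the definition of $M$ \cite[\S\S5.1--5.2]{S15}. Our proof shows that stability under $t$ is automatic as well.

\begin{cor}
The map $(\F_i)_i \mapsto \F_m$ identifies $M(R)$ with the set of rank $n$ direct summands $\F \subset \Lambda_{m,R}$ such that $(\F,\F) = 0$ and $\Wedge^n\F$ lies in the image of $L_m \otimes_{\OO_F} R$.
\end{cor}

\begin{proof}
These two conditions define a closed subscheme $M'$ of the Grassmannian which contains $M$. They are the only conditions used in \S\ref{ss:main} to embed $M$ in $Z$. Hence $M \subset M' \subset Z = M$.
\end{proof}

\subsection{Relation to Richarz's chart}
On the open subset of $M$ where $c$ is invertible we may normalize $c = 1$, so that $S = yy^\Rt$. By Lemma \ref{st:cramer}(i), $\F_m$ is then the column span, in the basis $u_1,\dotsc,u_n,v_1,\dotsc,v_n$, of
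\[
   \begin{pmatrix} X\\ I_n \end{pmatrix},
   \qquad
   X = \begin{pmatrix} \frac12 J^{-1}yy^\Rt & \pi J^{-1}y\\ y^\Rt & 2\pi \end{pmatrix},
   \qquad y \in \mathbb{A}^{n-1}_{\OO_F}.
\]
Modulo $\pi$ this is the chart of \cite[Prop.~4.16]{A} and \cite[\S3.1]{S15}, and $y = 0$ is the ``worst point'' around which those calculations take place.

\end{document}
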